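\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\B{{\cal B}}
\def\A{{\cal A}}
\def\Q{{\cal Q}}
\def\CC{{\cal C}}
\def\bK{{\bf K}}
\def\bM{{\bf M}}
\def\bQ{{\bf Q}}
\def\phi{\varphi}
\def\leq{\leqslant}
\def\geq{\geqslant}
\newenvironment{stm}[2]{\par\medskip\noindent{\scshape #1} {\bf #2.}\ \slshape}{\par\medskip}
\newenvironment{pf}{\par\noindent{\it Proof.}\ }{\hfill$\square$\par\medskip}

\begin{document}

\title{Lomonosov's theorem for arbitrary\\ algebraic and holomorphic relations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A non-scalar operator $T$ on a complex Banach space is known to have a non-trivial hyperinvariant subspace if $KT=\lambda TK$ for some number $\lambda$ and some non-zero compact operator $K$. We show that this equation can be replaced by any non-trivial relation $\sum c_{jk}T^jKT^k=0$, and even by any non-degenerate holomorphic relation. In particular, it can be replaced by $KT=f(T)K$, where $f$ is an arbitrary function holomorphic near the spectrum of $T$.
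\end{abstract}

\section{Introduction}

Throughout, $\B$ is a non-zero complex Banach space, $L(\B)$ is the algebra of its bounded operators, and subspaces are closed. A subspace is {\it hyperinvariant} for $T\in L(\B)$ if it is invariant for every operator commuting with $T$. If the equation $XT=\lambda TX$ has a solution $X\neq0$, then $\lambda$ is an {\it extended eigenvalue} of $T$ and $X$ is an {\it extended eigenoperator}. Interest in these notions comes from the following theorem of Brown \cite{brown} and of Kim, Moore and Pearcy \cite{kmp}. The case $\lambda=1$ is the theorem of Lomonosov \cite{lom}.

\begin{stm}{Theorem}{BKMP}
Let $T\in L(\B)$ be non-scalar. If $KT=\lambda TK$ for some $\lambda\in\C$ and some non-zero compact $K$, then $T$ has a non-trivial hyperinvariant subspace.
\end{stm}

Fong, Nordgren, Radjabalipour, Radjavi and Rosenthal \cite{fong} obtained invariant subspaces from the equation $TK=Kf(T)$, where $f$ is a holomorphic map of a bounded open neighbourhood of the spectrum $\sigma(T)$ into itself. Further variations on Theorem~BKMP can be found in \cite{kmp2,lam,lrp}.

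Extended eigenvalues can be scarce: Shkarin \cite{shk}, answering questions from \cite{blp}, proved that even a compact quasinilpotent operator need not have any except $1$. Moreover, it is now known that there are non-scalar Hilbert space operators without non-trivial hyperinvariant subspaces \cite{oai,mt}, and even without non-trivial invariant subspaces \cite{cl,tao}. One would therefore like to know how far Lomonosov's theorem extends.

\begin{stm}{Question}{1}
Can the restriction on $f$ in the theorem of \cite{fong} be removed?
\end{stm}

\begin{stm}{Question}{2}
Which non-trivial relations $\sum c_{jk}T^jKT^k=0$ with a non-zero compact $K$ force a non-scalar $T$ to have a non-trivial hyperinvariant subspace?
\end{stm}

We show that the restriction can be removed and that every relation works. To state both answers at once, let $F(z,w)$ be holomorphic on $U\times U$, where $U\supset\sigma(T)$ is open, and let $\Gamma$ be a contour surrounding $\sigma(T)$ in $U$. For $X\in L(\B)$ put
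\begin{equation}\label{calc}
F[X]=\frac1{(2\pi i)^2}\int_\Gamma\int_\Gamma F(z,w)\,(z-T)^{-1}X(w-T)^{-1}\,dz\,dw .
\end{equation}
This is the usual holomorphic calculus of the commuting operators of left and right multiplication by $T$. Thus $(FG)[X]=F[G[X]]$, and $F[X]=f(T)Xg(T)$ if $F(z,w)=f(z)g(w)$. If $X$ is compact, then so is $F[X]$. We call $F$ {\it non-degenerate} if it does not vanish identically on any non-empty open set.

\begin{stm}{Theorem}{1.1}
Let $T\in L(\B)$ be non-scalar and let $F$ be a non-degenerate function holomorphic near $\sigma(T)\times\sigma(T)$. If $F[K]=0$ for some non-zero compact $K$, then $T$ has a non-trivial hyperinvariant subspace.
\end{stm}

Theorem~BKMP is the case $F=w-\lambda z$. Taking for $F$ a polynomial or the function $f(z)-g(w)$, we get the following answers to our questions.

\begin{stm}{Corollary}{1.2}
Let $T\in L(\B)$ be non-scalar and let $K\neq0$ be compact. Then $T$ has a non-trivial hyperinvariant subspace in each of the following cases:

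{\rm (a)} the operators $T^jKT^k$, $j,k\geq0$, are linearly dependent;

{\rm (b)} $f(T)K=Kg(T)$, where $f$ and $g$ are holomorphic near $\sigma(T)$ and at least one of them is not constant on any non-empty open set.
\end{stm}

The hypotheses corresponding to different irreducible algebraic curves $F=0$ do not reduce to one another; see Proposition~4.1. Behind Theorem~1.1 lies a spectral result. We write $F_z$ and $F_w$ for the partial derivatives of $F$, and $F_z^2$ and $F_w^2$ for their squares.

\begin{stm}{Theorem}{1.3}
Suppose that neither $T$ nor $T^*$ has an eigenvalue. If $F$ is holomorphic near $\sigma(T)\times\sigma(T)$, $K$ is compact and $F[K]=0$, then $F_z^2[K]$ and $F_w^2[K]$ are quasinilpotent. In particular, for any $f$ holomorphic near $\sigma(T)$, every compact solution of $KT=f(T)K$ or of $TK=Kf(T)$ is quasinilpotent.
\end{stm}

The equation $KT=\lambda TK$ can be iterated, giving $K^nT=\lambda^nTK^n$. For a general polynomial $F$, iteration gives an equation for $K^n$ whose degree is exponential in $n$, and we do not use it. Instead we show that if $x$ is an eigenvector of $F_w^2[K]$ with a non-zero eigenvalue, then $(T-\zeta)^{-1}x$ extends to an entire function of $\zeta$. This contradicts Liouville's theorem, as in the standard proof that local spectra are non-empty. The extension is built by successive approximations, which converge thanks to compactness. The factor $F_w^2$ compensates for the branch points of the curve $F=0$. Invariant subspaces are then supplied by Lomonosov's lemma.

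Section~2 contains the approximation argument and the facts about holomorphic functions that are needed to apply it. Theorems~1.1 and~1.3 are proved in Section~3, the former in a stronger version. Section~4 is devoted to examples and open problems.

\section{Auxiliary results}

In this section we fix $T\in L(\B)$, write $\sigma=\sigma(T)$, and fix a closed disc $D\subset\C$ whose interior contains $\sigma$. Sets of operators always carry the norm topology. The set
$$
\Q=\{(T-\zeta)(T-\eta):\zeta,\eta\in D\}
$$
is compact.

Call $X\in L(\B)$ {\it tame} if there are a positive integer $N$ and a compact set $\CC\subset L(\B)$ with the following property: for each $Q\in\Q$ there exist $X_i,M_i\in\CC$ and $Q_i\in\Q$, $1\leq i\leq N$, such that
\begin{equation}\label{tame}
X=X_1+\dots+X_N\qquad\text{and}\qquad X_iQ_i=QM_i\quad\text{for }1\leq i\leq N.
\end{equation}
No regularity of the dependence of $X_i$, $M_i$, $Q_i$ on $Q$ is required. If $\CC$ can be chosen to consist of compact operators, we call $X$ {\it compactly tame}. Such an $X$ is compact.

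\begin{stm}{Lemma}{2.1}
The tame operators form a unital algebra, and the compactly tame operators form a two-sided ideal in it.
\end{stm}

\begin{pf}
The identity is tame, and both classes are stable under scalar multiplication. For a sum, join the two decompositions (\ref{tame}). Now let $X$ and $X'$ be tame with sets $\CC$ and $\CC'$, and let $Q\in\Q$. Decompose $X$ as in (\ref{tame}). For each $i$, decompose $X'$ with respect to $Q_i$, so that $X'=\sum_jX'_{ij}$ and $X'_{ij}Q_{ij}=Q_iM'_{ij}$. Then
$$
XX'=\sum_{i,j}X_iX'_{ij}\qquad\text{and}\qquad X_iX'_{ij}Q_{ij}=QM_iM'_{ij}.
$$
So $XX'$ is tame with the compact set $\CC\CC'$. This set consists of compact operators if one of $\CC$, $\CC'$ does.
\end{pf}

The next proposition is the main step.

\begin{stm}{Proposition}{2.2}
Suppose that $T$ has no eigenvalues, and let $K$ be tame with a set $\CC$ of compact operators. Suppose also that the range of each $Q\in\Q$ is dense in $\B$ with respect to the seminorm
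$$
\rho(y)=\sup\{\|Cy\|:C\in\CC\}.
$$
Then $K$ is quasinilpotent. The density assumption holds whenever $T^*$ has no eigenvalues.
\end{stm}

\begin{pf}
The seminorm $\rho$ is norm continuous, and if $T^*$ has no eigenvalues, then each $Q\in\Q$ has norm dense range. This proves the last assertion. The operator $K$ is compact and its non-zero multiples satisfy the same assumptions. So it is enough to show that $Kx=x$ and $\|x\|\leq1$ imply $x=0$. Let $N$ be as in (\ref{tame}).

\smallskip
{\it Step 1. There is $a>0$ such that for any $Q\in\Q$ and $y\in\B$ one can find $s\in\B$ with}
\begin{equation}\label{sur}
\|s\|\leq a\|y\|\qquad\text{and}\qquad \rho(y-Qs)\leq\frac{\|y\|}{2N}.
\end{equation}
If $C_1,\dots,C_r$ is a $\delta$-net in $\CC$, then $\rho(y)\leq\max_j\|C_jy\|+\delta\|y\|$. Since the $C_j$ are compact and $\delta$ is arbitrary, the unit ball of $\B$ is totally bounded with respect to $\rho$. Let $y_1,\dots,y_l$ be a $\frac1{4N}$-net of this ball for $\rho$. Given $Q_0\in\Q$, choose $s_1,\dots,s_l$ with $\rho(y_k-Q_0s_k)<\frac1{4N}$. These inequalities persist for all $Q$ in a neighbourhood of $Q_0$. Finitely many such neighbourhoods cover $\Q$. Hence for $\|y\|=1$ the vector $s$ can always be taken from one finite set, and (\ref{sur}) follows by homogeneity.

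\smallskip
{\it Step 2. An inequality of Ehrling type.} Let $Z$ be the closure of
$$
\{C_1y_1+\dots+C_Ny_N: C_i\in\CC,\ \|y_i\|\leq1\}.
$$
Using finite nets in $\CC$ again, we see that $Z$ is compact. Each $Q\in\Q$ is injective. So the continuous function $\|Qy\|$ is bounded away from zero on the compact set $\Q\times\{y\in Z:\|y\|\geq1/2\}$. Therefore there is $b>0$ such that
\begin{equation}\label{inj}
\|y\|\leq\tfrac12+b\|Qy\|\qquad\text{for all }y\in Z,\ Q\in\Q.
\end{equation}

{\it Step 3. The vector $x$ lies in the range of each $Q\in\Q$, and the map $Q\mapsto Q^{-1}x$ is continuous on $\Q$.} For each $Q\in\Q$ fix a decomposition $K=\sum K_i$, $K_iQ_i=QM_i$ as in (\ref{tame}); here $K_i$, $M_i$, $Q_i$ depend on $Q$. On the space of all bounded functions $u:\Q\to\B$, with the supremum norm, define bounded operators by
$$
(\bQ u)(Q)=Qu(Q),\qquad (\bK u)(Q)=\sum_{i=1}^NK_iu(Q_i),\qquad (\bM u)(Q)=\sum_{i=1}^NM_iu(Q_i).
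$$
Then $\bK\bQ=\bQ\bM$. The constant function $\hat x$ with value $x$ satisfies $\bK\hat x=\hat x$. The values of $\bM u$ lie in $\|u\|Z$, so (\ref{inj}) gives
\begin{equation}\label{apriori}
\|\bM u\|\leq\tfrac12\|u\|+b\|\bQ\bM u\|.
\end{equation}

Put $u_0=0$ and $e_0=\hat x$. Given $u_n$ and $e_n$, apply (\ref{sur}) to $y=e_n(Q)$ for each $Q$. This defines a function $s_n$ with $\|s_n\|\leq a\|e_n\|$. Set
$$
u_{n+1}=\bM(u_n+s_n),\qquad e_{n+1}=\bK(e_n-\bQ s_n).
$$
Since the $K_i$ belong to $\CC$, we have
$$
\|e_{n+1}(Q)\|\leq\sum_{i=1}^N\rho\bigl(e_n(Q_i)-Q_is_n(Q_i)\bigr)\leq\tfrac12\|e_n\|.
$$
Thus $\|e_n\|\leq2^{-n}$ and $\|s_n\|\leq a$. Next,
\begin{equation}\label{approx}
\hat x=\bQ u_n+e_n\qquad\text{for all }n.
\end{equation}
Indeed, this holds for $n=0$, and applying $\bK$ to it gives
$$
\hat x=\bK\bQ(u_n+s_n)+\bK(e_n-\bQ s_n)=\bQ u_{n+1}+e_{n+1}.
$$
In particular $\|\bQ u_n\|\leq2$, and (\ref{apriori}) yields $\|u_{n+1}\|\leq\frac12(\|u_n\|+a)+2b$. By induction, $\|u_n\|\leq a+4b$ for all $n$.

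Consequently all the functions $u_n$ take values in the compact set $Z'=(2a+4b)Z$. Fix $Q\in\Q$ and let $v(Q)\in Z'$ be a limit point of the sequence $u_n(Q)$. By (\ref{approx}), $Qv(Q)=x$. If $Q^{(k)}\to Q$ in $\Q$, then any limit point $y$ of the sequence $v(Q^{(k)})$ satisfies $Qy=x$. As $Q$ is injective, $y=v(Q)$. Since $Z'$ is compact, $v$ is continuous.

\smallskip
{\it Step 4. Liouville's theorem.} By Step~3 there is a continuous map $v:D\times D\to\B$ with $(T-\zeta)(T-\eta)v(\zeta,\eta)=x$. Hence for each $\zeta\in\C$ the equation $(T-\zeta)u(\zeta)=x$ has a solution $u(\zeta)$, and it is unique because $T$ has no eigenvalues. For $\zeta,\eta\in D$ we have $u(\zeta)=(T-\eta)v(\zeta,\eta)$ and $u(\eta)=(T-\zeta)v(\zeta,\eta)$. Therefore
$$
u(\zeta)-u(\eta)=(\zeta-\eta)v(\zeta,\eta).
$$
Since $v$ is continuous, $u$ is holomorphic in the interior of $D$. Outside $\sigma$ it is given by the resolvent. Thus $u$ is entire and tends to zero at infinity. So $u=0$ and $x=0$.
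\end{pf}

We now produce tame operators from solutions of $F[X]=0$. A function $H$ holomorphic on $U\times U$ will be called {\it admissible} if, for each $\zeta\in U$, the function $H(\zeta,\cdot)$ has only isolated zeros.

\begin{stm}{Lemma}{2.3}
Let $F$ be holomorphic near $\sigma\times\sigma$. There are an open set $U\supset\sigma$ and functions $P$, $H$ holomorphic on $U\times U$ such that $F=PH$, $P_w=0$ and $H$ is admissible. If $F$ is non-degenerate, they can be chosen so that $P$ divides a non-zero polynomial in $z$ in the algebra of holomorphic functions on $U\times U$.
\end{stm}

\begin{pf}
Let $F$ be holomorphic on $U'\times U'$, where $U'\supset\sigma$ is open, and let $U'_1,\dots,U'_r$ be the components of $U'$ which meet $\sigma$. Choose connected open sets $U_i\supset\sigma\cap U_i'$ with compact closures in $U'_i$, and let $U$ be their union. We define $P$ and $H$ on each $U_i\times U_j$ separately.

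If $F$ vanishes identically there, put $P=0$ and $H=1$. Otherwise there are only finitely many $\zeta\in U_i$ for which $F(\zeta,\cdot)$ vanishes identically on $U_j$. For each of them divide $F$ by the highest possible power of $z-\zeta$. This gives $F=p_{ij}(z)H$ on $U_i\times U_j$, where $p_{ij}$ is a non-zero polynomial and no function $H(\zeta,\cdot)$ vanishes identically on $U_j$. Put $P=p_{ij}(z)$ there. If $F$ is non-degenerate, the first case does not occur and $P$ divides $\prod_{i,j}p_{ij}(z)$.
\end{pf}

\begin{stm}{Lemma}{2.4}
Let $H$ be admissible on $U\times U$, where $U\supset\sigma$. There are an open set $V$ with $\sigma\subset V\subset U$, a positive integer $N$ and $c>0$ with the following property. For each $\zeta\in D$ there exist points $\omega_i\in D$ and holomorphic functions $k_i$, $m_i$ on $V\times V$, $1\leq i\leq N$, such that $|k_i|\leq c$, $|m_i|\leq c$ and
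\begin{equation}\label{frac}
H_w=k_1+\dots+k_N,\qquad (w-\omega_i)k_i\equiv(z-\zeta)m_i\pmod H.
\end{equation}
The congruences are understood in the algebra of holomorphic functions on $V\times V$.
\end{stm}

\begin{pf}
Choose a compact set $D_0\subset U\cap D$ and an open set $V\supset\sigma$ whose closure lies in the interior of $D_0$. Terms with $k_i=m_i=0$ can always be added, so we only need a bound on the number of terms.

If $\zeta\in D\setminus D_0$, then $|z-\zeta|$ is bounded away from zero on $V$, uniformly in $\zeta$. One term suffices: take $\omega_1=\zeta$, $k_1=H_w$ and $m_1=H_w\cdot(w-\zeta)/(z-\zeta)$.

Since $D_0$ is compact, it remains to find $N$ and $c$ which serve all $\zeta\in D_0$ close to a given $\zeta_0\in D_0$. Write $h=H(\zeta,\cdot)$. The function $H(\zeta_0,\cdot)$ has finitely many zeros in $D_0$. So for a suitable small $r>0$, the open $r$-neighbourhood $W$ of $V$ has closure in $D_0$ and has none of these zeros on its boundary. For $\zeta$ close to $\zeta_0$ we have $|h|\geq\delta$ on $\partial W$ with a fixed $\delta>0$, and by Hurwitz's theorem $h$ has a fixed number $n$ of zeros in $W$, counted with multiplicity. Denote them by $\omega_1,\dots,\omega_n$ and put
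$$
G=\frac{H(z,w)-h(w)}{z-\zeta},\qquad k_i=\frac{h(w)}{w-\omega_i}\quad(1\leq i\leq n),\qquad g=\frac{h(w)}{\prod_{i=1}^n(w-\omega_i)}.
$$
By the Cauchy estimates, differentiation and the taking of difference quotients at points of $D_0$ preserve local uniform boundedness of a family of holomorphic functions. Hence $h$, $G$, $G_w$, $k_i$, $g$ and $g'$ are bounded on $V\times V$ uniformly in $\zeta$. The function $g$ has no zeros in $\overline W$, and $|1/g|\leq\delta^{-1}({\rm diam}\,D)^n$ on $\partial W$, hence also on $W$. So $g'/g$ is holomorphic and bounded on $V$, again uniformly in $\zeta$.

From $H=h+(z-\zeta)G$ and $h'=k_1+\dots+k_n+hg'/g$ we get
$$
H_w=k_1+\dots+k_n+k_{n+1},\qquad\text{where}\quad k_{n+1}=\frac{g'}{g}\,h+(z-\zeta)G_w .
$$
Moreover, $h\equiv-(z-\zeta)G\pmod H$. Thus the congruences (\ref{frac}) hold with $m_i=-G$ for $1\leq i\leq n$, and with
$$
\omega_{n+1}=\zeta,\qquad m_{n+1}=(w-\zeta)\Bigl(G_w-\frac{g'}{g}\,G\Bigr).
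$$
All these functions are bounded on $V\times V$ uniformly in $\zeta$.
\end{pf}

\begin{stm}{Corollary}{2.5}
Let $F$ be holomorphic near $\sigma\times\sigma$ and let $X\in L(\B)$ satisfy $F[X]=0$. Then $F_w^2[X]$ is tame, with a set $\CC$ all of whose members have the form $G[X]$ for some $G$ holomorphic near $\sigma\times\sigma$. In particular, $F_w^2[X]$ is compactly tame if $X$ is compact.
\end{stm}

\begin{pf}
Write $F=PH$ as in Lemma~2.3 and put $Y=P^2[X]$. Then $H[Y]=P[F[X]]=0$ and $F_w^2[X]=H_w^2[Y]$. Take $V$, $N$ and $c$ from Lemma~2.4 and let
$$
\CC=\{G[Y]: G\text{ is holomorphic on }V\times V\text{ and }|G|\leq c^2\}.
$$
This set is compact by Montel's theorem and (\ref{calc}). Let $Q=(T-\zeta)(T-\eta)$ with $\zeta,\eta\in D$. Lemma~2.4 provides $\omega_i,k_i,m_i$ for $\zeta$ and $\omega'_j,k'_j,m'_j$ for $\eta$. Multiplying the relations (\ref{frac}), we obtain
$$
H_w^2=\sum_{i,j=1}^Nk_ik'_j,\qquad (w-\omega_i)(w-\omega'_j)k_ik'_j\equiv(z-\zeta)(z-\eta)m_im'_j\pmod H.
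$$
Since $H[Y]=0$, it follows that
$$
H_w^2[Y]=\sum_{i,j=1}^N(k_ik'_j)[Y],\qquad (k_ik'_j)[Y]\,(T-\omega_i)(T-\omega'_j)=Q\,(m_im'_j)[Y].
$$
This is (\ref{tame}) with $N^2$ terms.
\end{pf}

The operator $F_w^2[K]$ may be zero, for instance when $F$ has multiple factors. The next lemma gets around this.

\begin{stm}{Lemma}{2.6}
Suppose that $T$ has no eigenvalues and that $F[K]=0$, where $F$ is non-degenerate and $K$ is non-zero and compact. Then there are a function $G$ holomorphic near $\sigma\times\sigma$ and a compact operator $Y$ such that $G[Y]=0$ and $G_w^2[Y]\neq0$.
\end{stm}

\begin{pf}
Write $F=PH$ as in Lemma~2.3, where $P$ divides a non-zero polynomial $p(z)$. Then $p(T)H[K]=0$. Since $p(T)$ is injective, $H[K]=0$. Let $H_j=\partial^jH/\partial w^j$, and let $E_n$ be the space of compact operators $Y$ such that $H_j[Y]=0$ for $0\leq j\leq n$. Thus $E_0\neq\{0\}$.

We claim that $E_n=\{0\}$ for large $n$. Let $L$ and $R$ be the operators of left and right multiplication by $T$ on $L(\B)$. Consider the commutative unital Banach algebra generated by $L$, $R$ and their resolvents at the points of $\C\setminus\sigma$. By (\ref{calc}) it contains the operators $H_j[\,\cdot\,]$. For a character $\chi$ of this algebra, the numbers $\zeta=\chi(L)$ and $\omega=\chi(R)$ lie in $\sigma$, and $\chi(H_j[\,\cdot\,])=H_j(\zeta,\omega)$ by Cauchy's formula. Since $H$ is admissible, these values are not all zero. So the ideal generated by the operators $H_j[\,\cdot\,]$ lies in no maximal ideal, and hence contains the identity. This proves the claim.

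Let $n$ be the largest integer with $E_n\neq\{0\}$ and put $G=H_n$. The operator $G_w[\,\cdot\,]=H_{n+1}[\,\cdot\,]$ maps $E_n$ into itself, and its kernel there is $E_{n+1}=\{0\}$. So any non-zero $Y\in E_n$ has the required properties.
\end{pf}

Finally, we need Lomonosov's lemma \cite{lom}; a proof can also be found in \cite[Theorem~2.2]{el}.

\begin{stm}{Theorem}{L}
Let $\A$ be a unital subalgebra of $L(\B)$ with no non-trivial invariant subspace, and let $K\in L(\B)$ be non-zero and compact. Then $1$ is an eigenvalue of $AK$ for some $A\in\A$.
\end{stm}

\section{Proofs of Theorems~1.1 and~1.3}

We begin with Theorem~1.3. By Corollary~2.5, $F_w^2[K]$ is compactly tame, and by Proposition~2.2 it is quasinilpotent.

For $F_z^2[K]$ we pass to adjoints. Put $\widetilde G(z,w)=G(w,z)$. By (\ref{calc}), $(G[K])^*=\widetilde G[K^*]$, where the right-hand side is formed with $T^*$ in place of $T$. Hence $\widetilde F[K^*]=0$. By Corollary~2.5, the operator $(F_z^2[K])^*=(\widetilde F)_w^2[K^*]$ is tame with respect to $T^*$, with a set of the form $\{C^*:C\in\CC\}$, where $\CC$ is a compact set of compact operators on $\B$. The corresponding seminorm on $\B^*$ is
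$$
\rho(y)=\sup\{|\langle Cx,y\rangle|:C\in\CC,\ \|x\|\leq1\}.
$$
It is the supremum of $|y|$ over a relatively compact subset of $\B$, so it is continuous for the Mackey topology $\tau(\B^*,\B)$. Each $Q\in\Q$ is injective. Therefore the range of $Q^*$ is weak$^*$ dense, hence Mackey dense, hence dense for $\rho$. Since $T^*$ has no eigenvalues, Proposition~2.2 applies to $T^*$ and shows that $F_z^2[K]$ is quasinilpotent. The choices $F=w-f(z)$ and $F=z-f(w)$ give the last assertion. Theorem~1.3 is proved.

\medskip

Let $\A(T)$ be the algebra generated by all operators $G_w^2[X]$, where $G$ is holomorphic near $\sigma(T)\times\sigma(T)$ and $X\in L(\B)$ satisfies $G[X]=0$. The choice $G=w-f(z)$ shows that $\A(T)$ contains every bounded solution of every equation $XT=f(T)X$ with $f$ holomorphic near $\sigma(T)$. In particular, it contains the commutant of $T$ and all extended eigenoperators of $T$. By Corollary~2.5 and Lemma~2.1, $\A(T)$ consists of tame operators.

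Assume that neither $T$ nor $T^*$ has an eigenvalue, and let $F$ and $K$ be as in Theorem~1.1. Take $G$ and $Y$ from Lemma~2.6. By Corollary~2.5, $K_0=G_w^2[Y]$ is a non-zero compactly tame operator. For each $A\in\A(T)$, the operator $AK_0$ is compactly tame by Lemma~2.1, and so it is quasinilpotent by Proposition~2.2. Thus $1$ is never an eigenvalue of $AK_0$. In view of Theorem~L, we arrive at the following result.

\begin{stm}{Theorem}{3.1}
Suppose that neither $T$ nor $T^*$ has an eigenvalue, and that $F[K]=0$ for a non-degenerate $F$ and a non-zero compact $K$. Then $\A(T)$ has a non-trivial invariant subspace. In particular, one and the same non-trivial subspace is invariant for all $X\in L(\B)$ which satisfy $XT=f(T)X$ for some $f$ holomorphic near $\sigma(T)$.
\end{stm}

Since $\A(T)$ contains the commutant of $T$, this proves Theorem~1.1 when there are no eigenvalues. If $\lambda$ is an eigenvalue of $T$ or of $T^*$, then the kernel of $T-\lambda$ or, respectively, the closure of its range is a hyperinvariant subspace. It is non-trivial because $T$ is non-scalar. The proof of Theorem~1.1 is complete.

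\section{Concluding remarks}

Both assumptions on eigenvalues in Theorem~1.3 are needed. On the Hardy space $H^2$, let $Tf(z)=zf(z)$ and $Kf(z)=f(z/2)$. Then $T$ has no eigenvalues, $K$ is compact, $2KT=TK$ and $K1=1$. The adjoint pair deals with the other assumption.

Nor can compactness in Theorem~1.3 be replaced by smallness of the essential norm. Take a Hilbert space with an orthogonal basis $\{e_n\}_{n\in\Z}$ such that $\|e_n\|=\max\{1,|n|\}^{1/4}$. The shift $Te_n=e_{n+1}$ is invertible, and neither $T$ nor $T^*$ has eigenvalues, since the series $\sum_{n\neq0}r^n|n|^{\pm1/2}$ diverge for all $r>0$. For an integer $d\geq2$, let $Ke_{dn}=e_n$, and let $Ke_n=0$ if $d$ does not divide $n$. Then $TK=KT^d$ and $Ke_0=e_0$, although $K$ is within $d^{-1/4}$ of a rank one projection.

The next proposition shows that each algebraic curve gives its own instance of Theorem~1.1. Like Shkarin's theorem, it provides an operator with as few relations as possible, although here only compact solutions are counted.

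\begin{stm}{Proposition}{4.1}
Let $p(z,w)$ be an irreducible polynomial which depends on both variables. There is an operator $T$ on a separable Hilbert space such that neither $T$ nor $T^*$ has eigenvalues and, for a polynomial $q$, the equation $q[K]=0$ has a non-zero compact solution if and only if $p$ divides $q$.
\end{stm}

\begin{pf}
Near a suitable point, the curve $p=0$ is a graph $z=\phi(w)$ on which $p_z$ and $p_w$ do not vanish, with $\phi$ holomorphic and injective on a disc. Let $k\subset\C$ be a countable field containing the coefficients of $p$. By Mycielski's theorem \cite{myc}, any line segment in the disc contains a Cantor set $\Lambda$ which is algebraically independent over $k$. Passing to a subset, we identify $\Lambda$ with $\{0,1\}^{\mathbb N}$ in such a way that cylinders of length $n$ have diameter at most $2^{-n}$.

Let $\mu$ be the fair coin-tossing measure on $\Lambda$ and let $W_1=L_2(\mu)$. Write $f=\sum_{n\geq0}f_n$ for the expansion of $f\in W_1$ into martingale differences. Let $W_2$ be the Hilbert space of those $f$ for which $\sum(n+1)\|f_n\|_2^2<\infty$. The inclusion $W_2\subset W_1$ is compact.

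Multiplication by a function $g$ of the first $n$ coordinates commutes with the maps $f\mapsto f_l$ for $l>n$. So its norm on $W_2$ is at most $\sqrt{n+1}\,\|g\|_\infty$. By telescoping, every Lipschitz function is a multiplier of $W_2$. The indicator of a cylinder of length $n$ has squared norm at most $(n+1)2^{-n}$. Hence the locally constant functions vanishing near a given finite set are dense in $W_1$ and in $W_2$.

Put $a_1(t)=\phi(t)$ and $a_2(t)=t$, and define $T(f,g)=(a_1f,a_2g)$ on $W_1\oplus W_2$. The $a_i$ are injective and $\mu$ has no atoms. So each $T-\lambda$ is injective, and by the previous paragraph it has dense range. The compact operator $(f,g)\mapsto(g,0)$ is annihilated by $p[\,\cdot\,]$, and hence by $q[\,\cdot\,]$ for every multiple $q$ of $p$.

Conversely, let $q\neq0$ and $q[K]=0$, where $K\neq0$ is compact. Let $C:W_j\to W_i$ be a non-zero block of $K$, and let $k'$ be the field generated by $k$ and the coefficients of $q$. Choose a finite set $E\subset\Lambda$ which minimizes the transcendence degree of $k'(E)$ over $k(E)$. Then $\Lambda\setminus E$ is algebraically independent over $k'$. Each of $t$ and $\phi(t)$ is algebraic over the field generated by $k$ and the other. Therefore $q(a_i(s),a_j(t))\neq0$ for distinct $s,t\in\Lambda\setminus E$.

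Let $A$ and $B$ be disjoint clopen subsets of $\Lambda$ which miss $E$, with indicators $\chi_A$ and $\chi_B$. The spectra of the restrictions of $T$ to $\chi_AW_i$ and $\chi_BW_j$ lie in $a_i(A)$ and $a_j(B)$, and $1/q$ is holomorphic near $a_i(A)\times a_j(B)$. The calculus (\ref{calc}) for this pair of restrictions gives $\chi_AC\chi_B=0$. Thus $C$ maps $\chi_BW_j$ into $\chi_BW_i$ for each clopen $B$ missing $E$. Fix such a $B$ for which $C$ is non-zero on $\chi_BW_j$. On this space $C$ commutes with the indicators of the clopen subsets of $B$. So it acts as multiplication by the function $m=C(\chi_B)\neq0$.

If $(i,j)\neq(1,2)$, then $W_i\subseteq W_j$, so multiplication by $m$ is a compact operator on $\chi_BW_j$. It commutes with an operator without eigenvalues and is therefore quasinilpotent. This is impossible, because $\|m^n\|_2^{1/n}$ does not tend to $0$. Hence $(i,j)=(1,2)$, and $q(\phi(t),t)m(t)=0$ almost everywhere. So $p$ and $q$ have infinitely many common zeros, and $p$ divides $q$.
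\end{pf}

Theorem~1.3 gives quasinilpotence of $K$ itself when the curve $F=0$ is a graph. For a curve with branch points our argument only deals with $F_z^2[K]$ and $F_w^2[K]$.

\begin{stm}{Question}{4.2}
For which polynomials $F$ is every compact solution of $F[K]=0$ quasinilpotent whenever $T$ and $T^*$ have no eigenvalues?
\end{stm}

The proof of Proposition~2.2 relies on division by $T-\zeta$, which has no direct counterpart for several commuting operators.

\begin{stm}{Question}{4.3}
Let $T_1,\dots,T_n$ be commuting operators on an infinite dimensional Banach space. Suppose that $KT_j=f_j(T_1,\dots,T_n)K$ for $1\leq j\leq n$, where the $f_j$ are polynomials and $K$ is non-zero and compact. Must $T_1,\dots,T_n$ have a common non-trivial invariant subspace?
\end{stm}

\end{document}
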